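\documentclass[a4paper,12pt]{amsart}

\usepackage{a4wide}

\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CB}{\operatorname{CB}}
\newcommand{\C}{\operatorname{C}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Crt}{\operatorname{crt}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\title{Short proofs for random tanglegrams and induced binary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Czabarka, Sz\'ekely and Wagner proved that a uniformly random tanglegram of
size $n$ has crossing number $\Theta(n^2)$, with high probability and in
expectation. We prove this in a few lines by counting permutations with few
inversions. The argument is self-contained, improves the constant in the lower
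bound from $\frac{2}{441}$ to $\frac1{30}$, and gives an exponentially small
probability of failure. The theorems of the same authors on the inducibility of
binary trees, on which the original proof was built, are no longer needed. We
derive them separately from a single lemma on random walks.
\end{abstract}

\maketitle

\section{Introduction}

Tanglegrams come from phylogenetics, where they are used to compare the
evolutionary tree of a group of hosts with that of their parasites
\cite{HafnerNadler}. A tanglegram of size $n$ is formed by matching the $n$
leaves of one rooted binary tree to the $n$ leaves of another. One draws the
two trees facing each other, and the crossing number is the smallest number of
crossings among the matching edges that such a drawing can have. Computing it
is NP-hard, even for complete binary trees \cite{Buchin}. Its maximum over all
tanglegrams of size $n$ is asymptotic to $n^2/4$ \cite{Anderson}; see
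\cite{CLS} for sharper estimates.

Czabarka, Sz\'ekely and Wagner \cite[Theorem 12]{CSW} showed that this order of
magnitude is typical: there is a constant $c>0$ such that a uniformly random
tanglegram of size $n$ has crossing number at least $cn^2$ with probability
$1-o(1)$. Their proof, which is the only one we know of, works for every
$c<\frac{2}{441}$. It starts from an extremal theorem on caterpillars induced by
the leaves of a binary tree. It then identifies a nonplanar tanglegram of size
four and counts its copies under a random matching by the second moment method.
Finally, it passes from random matchings to random tanglegrams by means of the
asymptotic enumeration of Billey, Konvalinka and Matsen \cite{BKM} and a limit
law for the automorphism group due to Konvalinka and Wagner \cite{KW}.

Our main purpose is to give a proof that needs none of these steps. The idea is
that a tanglegram has fewer than $4^n$ layouts, whereas for small $c$ the
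proportion of layouts with at most $cn^2$ crossings is far below $4^{-n}$. The
details are in Section~\ref{sec:tangle}. In Section~\ref{sec:ind}, which is
independent of it, we give a short common proof of the inducibility theorems
\cite[Theorems 5--7]{CSW}.

\section{Crossing numbers of random tanglegrams}\label{sec:tangle}

We first fix the terminology, which agrees with that of \cite{CSW}. In a
\emph{plane binary tree}, each internal vertex has an ordered pair of children.
This orders the leaves, and we number them $1,\ldots,n$ accordingly; there are
$n-1$ internal vertices. A \emph{layout} of size $n$ is a triple
$(B_1,B_2,\sigma)$, where $B_1$ and $B_2$ are plane binary trees with $n$ leaves
and $\sigma$ is a permutation of $\{1,\ldots,n\}$. The leaves are placed in
order on two parallel lines, and leaf $i$ of $B_1$ is joined to leaf $\sigma(i)$
of $B_2$ by a straight segment. Thus the crossings of the layout correspond to
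the \emph{inversions} of $\sigma$, the pairs $i<j$ with $\sigma(i)>\sigma(j)$.

A \emph{switch} exchanges the two subtrees below an internal vertex, with the
matching edges following their leaves. A \emph{tanglegram} $T$ is an equivalence
class of layouts under switches, and $\Crt(T)$ is the least number of crossings
of a layout in this class. We write $\T_n$ for the set of tanglegrams of size
$n$. The result of a sequence of switches depends only on which of the $2n-2$
internal vertices were switched an odd number of times, so \emph{a tanglegram of
size $n$ has at most $4^{n-1}$ layouts}.

The only tool we need is the classical encoding of a permutation by its
inversion counts, see \cite[Section 5.1.1]{Knuth}.

\begin{lemma}\label{lem:inv}
For every integer $m\geq 0$, at most $\binom{m+n}{n}$ permutations of
$\{1,\ldots,n\}$ have $m$ or fewer inversions.
\end{lemma}

\begin{proof}
Let $d_i$ be the number of $j>i$ with $\sigma(j)<\sigma(i)$. Then $\sigma(i)$ is
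the $(d_i+1)$-th smallest of the values not taken by
$\sigma(1),\ldots,\sigma(i-1)$, so $(d_1,\ldots,d_n)$ determines $\sigma$. The
number of inversions is $d_1+\cdots+d_n$, and there are $\binom{m+n}{n}$
sequences of $n$ nonnegative integers with sum at most $m$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $T$ be a uniformly random element of $\T_n$. For all sufficiently large $n$,
$$\PP\Big[\Crt(T)\leq \frac{n^2}{30}\Big]\leq 0.99^n.$$
In particular, $\EE[\Crt(T)]\geq(1-o(1))n^2/30$, and $\Crt(T)$ is of order
$\Theta(n^2)$ both with high probability and in expectation.
\end{theorem}

\begin{proof}
Put $m=\lfloor n^2/30\rfloor$, and let $N$ be the number of ordered pairs of
plane binary trees with $n$ leaves. There are $N\,n!$ layouts, and at most
$4^{n-1}$ of them belong to any one tanglegram. Hence
$$|\T_n|\geq \frac{N\,n!}{4^{n-1}}.$$
Every tanglegram with crossing number at most $m$ has a layout with at most $m$
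crossings, and different tanglegrams have no layout in common. By
Lemma~\ref{lem:inv}, there are therefore at most $N\binom{m+n}{n}$ such
tanglegrams. Dividing, and using $\binom{m+n}{n}\leq (m+n)^n/n!$ and
$n!\geq(n/e)^n$, we get
\begin{equation}\label{eq:main}
\PP[\Crt(T)\leq m]\leq \frac{4^{n-1}}{n!}\binom{m+n}{n}
\leq\Big(\frac{4e^2(m+n)}{n^2}\Big)^n.
\end{equation}
The expression in the last bracket tends to $4e^2/30=0.985\ldots$, which proves
the inequality. The other assertions follow since $0\leq\Crt(T)\leq\binom n2$.
\end{proof}

\begin{remark}
The lower bound on $|\T_n|$ is also noted in \cite[Section 4]{CSW}, and viewing
crossings as inversions is standard (see e.g.\ \cite{Buchin}). What we add is
the comparison of the two counts. Automorphisms need no attention: they can
only reduce the number of layouts of a tanglegram, and this works in our favour.
\end{remark}

The proof in \cite{CSW} passes through a statement about two fixed trees and a
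random matching \cite[Lemma 11]{CSW}. We did not need it, but it is just as easy
to obtain.

\begin{prop}
Fix plane binary trees $B_1$ and $B_2$ with $n$ leaves, and choose $\sigma$
uniformly at random. Then \eqref{eq:main}, and with it the conclusion of
Theorem~\ref{thm:main}, holds for the tanglegram $T$ with layout
$(B_1,B_2,\sigma)$.
\end{prop}

\begin{proof}
Switching at a given set of internal vertices reorders the two leaf sets by
permutations $\alpha$ and $\beta$ that do not depend on $\sigma$. The new
matching $\beta\sigma\alpha^{-1}$ is again uniformly distributed, so by
Lemma~\ref{lem:inv} it has at most $m$ inversions with probability at most
$\binom{m+n}{n}/n!$. Now sum over the $4^{n-1}$ sets of internal vertices.
\end{proof}

By \eqref{eq:main}, any constant below $1/(4e^2)=0.0338\ldots$ can take the
place of $\frac1{30}$ if the number $0.99$ is adjusted. This is probably not
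best possible, as simulations in \cite{Anderson} point to a lower bound of at
least $0.055n^2$.

\begin{question}
Does $\Crt(T)/n^2$ tend to $\frac14$ in probability when $T$ is a uniformly
random element of $\T_n$?
\end{question}

\section{Inducibility by random walks}\label{sec:ind}

In this section, $B$ and $T$ denote rooted binary trees, considered up to
isomorphism, and $|T|$ is the number of leaves of $T$. A set of leaves of $T$
\emph{induces} the binary tree obtained from the subtree that it spans by
suppressing the vertices with only one child. If $|B|=k$, then $\gamma(B,T)$ is
the proportion of $k$-sets of leaves of $T$ that induce $B$, and the
\emph{inducibility} of $B$ is $i(B)=\limsup_{|T|\to\infty}\gamma(B,T)$.

Three families play a special role. The \emph{complete} tree $\CB_h$ has $2^h$
leaves, all at depth $h$. The \emph{caterpillar} $\C_k$ is the tree with $k$
leaves in which each internal vertex has a leaf among its children. The
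\emph{even} tree $\E_k$ is the tree with $k$ leaves in which the two branches at
each internal vertex have numbers of leaves differing by at most one. Let $A(B)$
be the automorphism group of $B$, let $k_u$ be the number of leaves below a
vertex $u$ of $B$, and define
$$q(B)=\prod_{u\text{ internal}}\frac{1}{2^{k_u-1}-1},\qquad
\lambda(B)=\frac{k!\,q(B)}{|A(B)|}.$$

Extend $T$ by attaching an infinite complete binary tree to each leaf. A
\emph{walk} descends this tree forever. At an internal vertex of $T$, it moves
to a child with probability proportional to the number of leaves of $T$ in that
child's branch; at every other vertex, it tosses a fair coin. A walk from the
root therefore passes through a uniformly random leaf of $T$.

Independent walks $1,\ldots,k$ from a common vertex almost surely all separate
from one another, and so they \emph{produce} a binary tree with leaves labelled
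$1,\ldots,k$. A single walk produces a single leaf. For $k\geq2$, the two
branches are the trees produced by the two groups that arise at the first
separation.

This construction is well known. The tree produced is the PATRICIA tree of the
walks \cite{EW}, and for fair coins it is the case $\beta=\infty$ of Aldous's
splitting model \cite{Aldous}. Related ways of sampling from a tree appear in
\cite{Grubel,HS}. The inequalities between the numbers $w_j$ in the next proof
are those behind \cite[Lemmas 4 and 8]{CSW}. The walks allow us to apply them
without inductions on $|T|$ or recursions for error terms.

\begin{lemma}\label{lem:walk}
Label the leaves of $B$ by $1,\ldots,k$. The probability that $k$ independent
walks from any common vertex produce this labelled tree is equal to $q(B)$ if
$T$ is complete, at most $q(B)$ if $B$ is even, and at least $q(B)$ if $B$ is a
caterpillar.
\end{lemma}

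\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. For $k\geq2$, condition
on the vertex $v$ at which the walks first separate, and let $x,y>0$ be the
probabilities of the two steps from $v$. The walks can be partitioned into two
nonempty groups in $2^{k-1}-1$ ways. The conditional probability of a partition
with groups of sizes $j$ and $k-j$ is proportional to
$$w_j=x^jy^{k-j}+x^{k-j}y^j.$$
If $T$ is complete, then $x=y$ and all the $w_j$ are equal. In general, $w_j$ is
a convex function of $j$ with $w_j=w_{k-j}$. On $1\leq j\leq k-1$, it is thus
smallest at $j=\lfloor k/2\rfloor$ and largest at $j=1$. So in the three cases
of the lemma, the conditional probability of the partition given by the root of
$B$ is respectively equal to, at most, and at least the average
$1/(2^{k-1}-1)$.

Given $v$ and the steps taken at $v$, the two groups continue independently from
the children of $v$. Branches of even trees are even, and branches of
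caterpillars are caterpillars, so the induction hypothesis applies to both
groups. Multiplying the three probabilities and averaging over $v$ proves the
lemma.
\end{proof}

\begin{theorem}[{\cite[Theorems 5--7]{CSW}}]\label{thm:ind}
For every binary tree $B$, we have
$$\lim_{h\to\infty}\gamma(B,\CB_h)=\lambda(B)>0.$$
Moreover, for every $k\geq2$,
$$i(\E_k)=\lambda(\E_k)\qquad\text{and}\qquad
\liminf_{|T|\to\infty}\gamma(\C_k,T)=\lambda(\C_k)
=\frac{k!}{2}\prod_{j=1}^{k-1}\frac1{2^j-1}.$$
Consequently, $i(B)$ is always positive, and $i(B)=1$ if and only if $B$ is a
caterpillar.
\end{theorem}

\begin{proof}
Let $k=|B|$, and let $p(B,T)$ be the probability that $k$ independent walks from
the root produce one of the $k!/|A(B)|$ distinct labellings of $B$.
Lemma~\ref{lem:walk} gives
$$p(B,\CB_h)=\lambda(B),\qquad p(\E_k,T)\leq\lambda(\E_k),\qquad
p(\C_k,T)\geq\lambda(\C_k).$$
With probability at least $1-\binom k2/|T|$, the walks pass through $k$
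different leaves of $T$. Conditioned on this, these leaves form a uniformly
random $k$-set, and the walks produce the tree that it induces. Hence
$$|p(B,T)-\gamma(B,T)|\leq\binom k2\Big/|T|.$$
Letting $|T|\to\infty$ yields the first limit, together with
$i(\E_k)\leq\lambda(\E_k)$ and $\liminf\gamma(\C_k,T)\geq\lambda(\C_k)$. By the
first limit, complete trees attain both bounds. The value of $\lambda(\C_k)$
follows from $|A(\C_k)|=2$ and the fact that $k_u$ runs through $2,\ldots,k$.

Finally, $\gamma(\C_k,\C_n)=1$ for $n\geq k$. For any other tree $B$ with $k$
leaves, we have $\gamma(B,T)\leq1-\gamma(\C_k,T)$, and so
$i(B)\leq1-\lambda(\C_k)<1$.
\end{proof}

\begin{remark}
Put $c_k=q(\E_k)/|A(\E_k)|$, so that $i(\E_k)=k!\,c_k$. The branches of
$\E_{2s}$ are two copies of $\E_s$, which an automorphism may exchange, while
those of $\E_{2s+1}$ are $\E_s$ and $\E_{s+1}$. Therefore
$$c_1=1,\qquad c_{2s}=\frac{c_s^2}{2^{2s}-2},\qquad
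c_{2s+1}=\frac{c_sc_{s+1}}{2^{2s}-1},$$
which is the form in which the result is stated in \cite[Theorem 5]{CSW}. For
instance, $i(\E_4)=\frac37$ and $i(\E_5)=\frac23$.
\end{remark}

\end{document}
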